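\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the logarithmic correction\\
in four-dimensional loop percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
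\maketitle

\begin{abstract}
Vogel recently proved that, at small intensity $\alpha$, the one-arm
probability of the random-walk loop soup on $\Z^4$ lies between
$c\alpha R^{-2}(\log R)^{\beta\alpha}$ and $C\alpha R^{-2}(\log R)^2$,
with corresponding bounds for the expected capacity of the cluster in a
box. We give a short proof of the whole theorem from textbook facts about
random walks, martingales and Poisson processes. The expansion over loop
chains is replaced by a quadratic recursion for a single sequence, the mean
finite-time capacity of a walk together with the short-loop clusters that
it meets. The argument also lowers the exponent $2$ of the logarithm to a
multiple of $\alpha$, so that
\[
 c\alpha R^{-2}[\log(R+2)]^{\beta\alpha}
 \le \Pp(0\leftrightarrow B_R^c)
 \le C\alpha R^{-2}[\log(R+2)]^{\gamma\alpha}
\]
for all small $\alpha$ and all $R\ge1$.
\end{abstract}
\setcounter{tocdepth}{1}
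{\small\tableofcontents}

\section{Introduction and main result}\label{sec:intro}

The logarithm in four-dimensional loop percolation has a simple heuristic
source. A loop of duration about $2^k$ meets a given small set $D$ with
probability of order $\alpha2^{-k}\capc(D)$, and it brings capacity of
order $2^k/k$. Each doubling of the permitted duration should therefore
multiply the expected capacity of the origin's cluster by
$1+\Theta(\alpha/k)$. The product of these factors is $k^{\Theta(\alpha)}$.

The difficulty is that the new loop arrives together with all the shorter
loops connected to it, and these might destroy the factor $1/k$. We show
that they do not, by an induction which passes from duration $n$ to
duration $n^8$. With that estimate in hand, the heuristic becomes a proof.

\subsection{The model}

Let $|x|$ be the maximum norm on $\Z^4$, which we use for all distances and
diameters, and let $B_r=\{x\in\Z^4:|x|\le r\}$. We write $\#A$ for
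cardinality and $A\pm F=\{a\pm f:a\in A,\ f\in F\}$. Simple random walk is
denoted by $S$; it starts at $x$ under $\Pp_x$, and otherwise at $0$. Put
\[
 S[m,n]=\{S_m,\dots,S_n\},\qquad q_n(x)=\Pp(S_n=x),\qquad
 G(x,y)=\sum_{n\ge0}q_n(y-x).
\]
A finite set $F$ has capacity
$\capc(F)=\sum_{y\in F}\Pp_y(S_n\notin F\text{ for all }n\ge1)$, and we set
$c_0=\capc(\{0\})\in(0,1)$.

Give each closed nearest-neighbor path with $n\ge2$ steps the weight
$n^{-1}8^{-n}$. The loop measure $\mu$ is the image of these weights when
paths that differ by a cyclic time shift are identified. A loop $\ell$ has
duration $N(\ell)$, and in set operations $\ell$ stands for the set of
vertices it visits. The soup of intensity $\alpha\ge0$ is the Poisson
process of loops with intensity measure $\alpha\mu$. A collection of loops
\emph{connects} $x$ to $y$ if $x=y$, or if it contains a finite sequence of
loops, each meeting the next, with $x$ in the first and $y$ in the last.

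Let $\cC$ be the set of vertices connected to $0$ by the soup, and let $K_R$
be the set of vertices connected to $0$ by the soup loops that lie inside
$B_R$. The two quantities of interest are
\[
 A_\alpha(R)=\E[\capc(K_R)],\qquad
 p_\alpha(R)=\Pp(\cC\not\subset B_R).
\]
The threshold $\alpha_c$ is the infimum of the intensities at which $\cC$
is infinite with positive probability.

\subsection{The theorem}

Write $L_R=\log(R+2)$.

\begin{theorem}\label{thm:main}
There exist $\beta,\gamma,c,C\in(0,\infty)$ and $\alpha_0\in(0,\alpha_c)$,
with $\gamma\alpha_0\le1$, such that for all $0\le\alpha\le\alpha_0$ and
$R\ge1$,
\begin{gather}
 cL_R^{\beta\alpha}\le A_\alpha(R)\le c_0L_R^{\gamma\alpha},
 \label{eq:main-cap}\\
 c\alpha R^{-2}L_R^{\beta\alpha}\le p_\alpha(R)
 \le C\alpha R^{-2}L_R^{\gamma\alpha}.
 \label{eq:main-arm}
\end{gather}
In particular,
\begin{equation}\label{eq:main-square}
 A_\alpha(R)\le c_0+C\alpha L_R^2,\qquad
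 p_\alpha(R)\le C\alpha R^{-2}L_R^2,
\end{equation}
and for each fixed $\alpha\in(0,\alpha_0]$ we have
$p_\alpha(R)=R^{-2+o(1)}$ and
$\log(R^2p_\alpha(R))=\Theta_\alpha(\log\log R)$ as $R\to\infty$.
\end{theorem}

With the upper bounds in the form \eqref{eq:main-square}, this is the main
theorem of Vogel~\cite[Theorem~1.1]{Vog}. The best upper exponent of the
logarithm obtained there is $1+O(\alpha)$; see~\cite[Remark~8.2]{Vog}.
The exponent $\gamma\alpha$ matches the lower bound up to a constant
factor, and to our knowledge it is new.

\subsection{Relation to earlier work}

Chang and Sapozhnikov~\cite[Theorem~1.6]{CS} proved that
$p_\alpha(R)\ge c(\alpha)R^{-2}(\log R)^{\varepsilon(\alpha)}$ and
conjectured an upper bound of the same shape. In dimension three,
Gao~\cite[Theorem~1.11]{Gao} used a recursion for capacity to place the
one-arm probability between $c\alpha R^{-1+c\alpha}$ and
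$C\alpha R^{-1+C\alpha}$ at small intensity. Our estimate
\eqref{eq:main-arm} is the four-dimensional analogue.

The only earlier proof of a logarithmic upper bound that we know is
Vogel's. It starts from Gao's metric-graph crossing and attachment
estimates and from the asymptotics for the capacity of a walk
range~\cite{ASS}. A concentration theorem for killed capacities then
separates good loops from exceptional ones and yields a transition kernel
between duration scales. Connecting chains are pruned, expanded by the
Mecke formula and the BK inequality, and summed by means of a variation
bound on their scale sequences. A further recursion converts capacity into
the one-arm probability. None of these steps is needed here, and we assume
no result about loop soups.

We do keep three ideas from Vogel's upper bound. Loops in a dyadic duration
band are tested against a capacity adapted to that duration. A range can be
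thickened by a power of its duration without losing the logarithmic saving.
Short-loop clusters that escape the thickening can be paid for by their
volume. These appear in~\cite[Lemma~3.2, Proposition~4.1 and
Lemma~5.1]{Vog}, respectively. Our lower bound is the layer-cake argument
of~\cite[Proposition~9.2]{Vog}, which follows~\cite[Section~7.3]{Gao}.
We supply it with a direct proof of the attachment estimate it requires,
a variant of~\cite[Lemma~2.7(b)]{CS}.

The other tools are classical. Measuring capacity by the volume of a
sausage goes back to Kesten, Spitzer and Whitman; see~\cite{Spi}, and
see~\cite{AOSS} for sums of several ranges. Lemma~\ref{lem:thicken} is an
averaged and thickened form of Lawler's $1/\log n$ estimate for the
intersection of two walks~\cite{Law}. We prove it with Cairoli's maximal
inequality~\cite{Cai}, by the method for hitting probabilities developed
in~\cite{KS,Kho}. Conditioning on an explored set and restarting outside
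it, as in Lemma~\ref{lem:explore}, is a standard device in
percolation~\cite{Ham,DT}. Scale inductions that bound cluster diameters at
small intensity appear in Gou\'er\'e's work on the Boolean
model~\cite{Gou}.

\subsection{Structure of the argument}

Section~\ref{sec:inputs} lists the random-walk facts we use.
Section~\ref{sec:capacity} defines a capacity $v_k$ at time scale $2^k$ and
bounds the mass of loops that meet a set. Section~\ref{sec:enlarge} gives
one inequality describing what happens when longer loops are added to a
cluster. All our upper bounds come from this inequality, applied to either
a diameter or a capacity.

The central step is in Section~\ref{sec:bootstrap}. Take a walk with $2^k$
steps, attach to it all clusters of loops shorter than $2^k$, and let $g_k$
be the mean $v_k$-capacity of the result, divided by $2^k$. With
$j=\lceil k/8\rceil$ we obtain
\[
 g_k\le\frac{C}{k}+C\alpha k\,g_j^2
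\]
whenever $\alpha kg_j$ is small. Loops shorter than $2^j$ only thicken the
walk slightly, and give the first term. Each of the remaining $k-j$
duration bands contributes at most $C\alpha g_j^2$. For small $\alpha$,
induction gives $g_k\le C'/k$. Sections~\ref{sec:upper} and~\ref{sec:arm}
deduce the theorem.

\paragraph{Constants and notation.}
The letters $c,C$ stand for positive absolute constants, whose values may
vary from line to line; numbered constants are fixed. None depends on
$\alpha$. The symbols $\Pp$ and $\E$ refer jointly to the soup and to any
walks in use, all of which are independent, and $\|\cdot\|_6$ is the
$L^6(\Pp)$ norm. Scale indices $i,j,k$ are positive integers. We write
\[
 W_k=S[0,2^k],\qquad \Lambda_k=\{\ell:2^k\le N(\ell)<2^{k+1}\}.
\]

\section{Random-walk inputs}\label{sec:inputs}

By the local central limit theorem~\cite[Chapter~2]{LL},
\begin{equation}\label{eq:heat-upper}
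 q_n(x)\le C(n+1)^{-2},\qquad n\ge0,\ x\in\Z^4,
\end{equation}
and for every $M\ge1$ there are $c_M>0$ and $n_M<\infty$ such that
\begin{equation}\label{eq:heat-lower}
 q_n(x)\ge c_Mn^{-2}\quad\text{if } n\ge n_M,\ |x|\le M\sqrt n
 \text{ and } n+x_1+\dots+x_4\text{ is even}.
\end{equation}
Doob's inequality and the moment bound $\E|S_n|^6\le Cn^3$ give
\begin{equation}\label{eq:walk-diam}
 \|\diam S[0,n]\|_6\le C\sqrt n.
\end{equation}
Finally, every probability measure $\nu$ on a finite set $F$ satisfies the
energy bound
\begin{equation}\label{eq:energy}
 \capc(F)\sum_{x,y}\nu(x)G(x,y)\nu(y)\ge1.
\end{equation}
Indeed, the equilibrium measure $e_F$ has total mass $\capc(F)$ and satisfies
$Ge_F=1$ on $F$~\cite[Proposition~4.6.4]{LL}, so \eqref{eq:energy} is the
Cauchy--Schwarz inequality for the positive semidefinite kernel $G$,
applied to $\nu$ and $e_F$.

\section{Capacity at a finite time scale}\label{sec:capacity}

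\subsection{Size functions}

A \emph{size function} is a map $\phi$ from nonempty subsets of $\Z^4$ to
$[0,\infty]$ that is translation invariant, is nondecreasing under
inclusion, and satisfies
\[
 \phi(A\cup B)\le32\bigl(\phi(A)+\phi(B)\bigr)
 \qquad\text{whenever }A\cap B\ne\varnothing.
\]
Examples are the constant $1$, the diameter, and $(T\wedge\diam)^6$ for
$T>0$. A size function is \emph{subadditive} if
$\phi(A\cup B)\le\phi(A)+\phi(B)$ for all $A$ and $B$. The two halves of
$W_{k+1}$ intersect, and each is a translate of a copy of $W_k$. Hence
$\E\phi(W_{k+1})\le64\,\E\phi(W_k)$ for every size function, and
\begin{equation}\label{eq:halving}
 k\longmapsto2^{-k}\,\E\phi(W_k)\quad
 \text{is nonincreasing if $\phi$ is subadditive.}
\end{equation}

Define the deterministic set function
\[
 v_k(F)=2^{-k}\,\E\,\#(F-W_k).
\]
It is a subadditive size function. The set $F-S[0,n]$ consists of those $x$
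for which $x+S[0,n]$ meets $F$. For finite $F$, a decomposition at the last
visit to $F$ therefore gives
\begin{equation}\label{eq:last-visit}
 \E\,\#(F-S[0,n])
 =\sum_{t=0}^n\sum_{y\in F}\Pp_y(S_1,\dots,S_{n-t}\notin F)
 \ge n\capc(F).
\end{equation}
The equality shows that $v_k(F)\to\capc(F)$. So capacity, taken to be
infinite on infinite sets, is also a subadditive size function. Applying
\eqref{eq:halving} to $\phi(A)=\#(F-A)$, we get
\begin{equation}\label{eq:v-order}
 \capc(F)\le v_{k+1}(F)\le v_k(F)\le2\,\#F.
\end{equation}

\subsection{Walks and loops that meet a given set}

Requiring a walk to meet a set increases its mean size by at most a constant
factor. This is why we shall never have to single out exceptional loops.

\begin{lemma}\label{lem:walk}
If $\phi$ is a size function, $D$ is finite and $W=S[0,n]$, then
\[
 \E[\#(D-W)\,\phi(W)]\le64\,\E[\#(D-W)]\,\E[\phi(W)].
\]
\end{lemma}

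\begin{proof}
Let $Q$ give weight $8^{-n}$ to each $n$-step path that visits $D$, whatever
its starting point. The total mass of $Q$ is $\E\,\#(D-W)$, and the left side
above is $\int\phi(S[0,n])\,dQ$. Let $\sigma$ and $\tau$ be the times of the
first and last visits to $D$. The sets $S[0,\tau]$ and $S[\sigma,n]$
intersect and cover $S[0,n]$. Time reversal preserves $Q$ and exchanges
them, so the left side is at most $64\int\phi(S[\sigma,n])\,dQ$. By the
Markov property at $\sigma$ and the monotonicity of $\phi$, this integral is
at most $\E\phi(W)$ times the mass of $Q$.
\end{proof}

For a finite set $D$ and a translation-invariant set function $f\ge0$,
summing over the starting point in the definition of $\mu$ gives
\begin{equation}\label{eq:root}
 \int_{\{N=n\}}\one_{\{\ell\cap D\ne\varnothing\}}f(\ell)\,\mu(d\ell)
 =\frac1n\,\E\bigl[\#(D-S[0,n])\,f(S[0,n]);\,S_n=0\bigr].
\end{equation}

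\begin{lemma}\label{lem:band}
There is a constant $C_1$ such that, for every size function $\phi$, finite
set $D$ and $k\ge1$,
\[
 \int_{\Lambda_k}\one_{\{\ell\cap D\ne\varnothing\}}\phi(\ell)\,\mu(d\ell)
 \le C_1\,v_k(D)\,2^{-k}\,\E\phi(W_k).
\]
\end{lemma}

\begin{proof}
Fix $n\in[2^k,2^{k+1})$ and put $h(A)=\#(D-A)\,\phi(A)$. Cut a closed
$n$-step path into three arcs whose lengths differ by at most one. Their
ranges $U_1,U_2,U_3$ intersect pairwise, so
\[
 h(S[0,n])\le C\sum_{a,b=1}^3\#(D-U_a)\,\phi(U_b)
 \le C\sum_{a<b}h(U_a\cup U_b).
\]
A cyclic shift of the increments preserves the law of the walk on
$\{S_n=0\}$, and $h$ is translation invariant. In each of the last three
terms we may thus assume that the omitted arc comes last. By
\eqref{eq:heat-upper}, that arc closes the path with conditional
probability at most $Cn^{-2}$. Using Lemma~\ref{lem:walk}, we obtain
\[
 \E[h(S[0,n]);S_n=0]\le Cn^{-2}\,\E h(W_{k+1})
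 \le Cn^{-2}\,2^kv_k(D)\,\E\phi(W_k).
\]
Insert this into \eqref{eq:root} and sum over the $2^k$ values of $n$.
\end{proof}

\section{Enlargement by loops of bounded duration}\label{sec:enlarge}

Let $\Cl_k(F)\supset F$ be the set of vertices connected to $F$ by soup
loops of duration less than $2^k$. Then $\Cl_1(F)=F$ and
$\Cl_k(A\cup B)=\Cl_k(A)\cup\Cl_k(B)$. Since the soup is translation
invariant, $A\mapsto\E\phi(\Cl_k(A))$ is a size function whenever $\phi$
is, and it is subadditive whenever $\phi$ is. For the origin we write
\[
 \cC_k=\Cl_k(\{0\}),\qquad \rho_k=\sup_{x\in\cC_k}|x|,\qquad
 u_k=\E\,v_k(\cC_k).
\]

\subsection{Adding longer loops}

\begin{lemma}\label{lem:explore}
Let $j<k$, and let $F$ be a finite nonempty set, possibly random but
independent of the soup. Suppose that $D=\Cl_j(F)$ is almost surely finite.
Let $\cH$ be the collection of soup loops with duration in $[2^j,2^k)$ that
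meet $D$. For $\ell\in\cH$, let $\Gamma(\ell)\supset\ell$ be the set of
vertices connected to $\ell$ by soup loops that have duration less than
$2^k$ and avoid $D$. Then
\begin{equation}\label{eq:decomposition}
 \Cl_k(F)=D\cup\bigcup_{\ell\in\cH}\Gamma(\ell),
\end{equation}
and every size function $\phi$ satisfies
\begin{equation}\label{eq:children}
 \E\sum_{\ell\in\cH}\phi(\Gamma(\ell))
 \le C_1\alpha\,\E[v_j(D)]\sum_{i=j}^{k-1}2^{-i}\,\E\phi(\Cl_k(W_i)).
\end{equation}
If $\phi$ is subadditive, then
\begin{equation}\label{eq:key}
 \E\phi(\Cl_k(F))\le\E\phi(\Cl_j(F))
 +C_1\alpha(k-j)\,\E[v_j(\Cl_j(F))]\;2^{-j}\,\E\phi(\Cl_k(W_j)).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Cl_k(F)\setminus D$. In a sequence of loops of duration less than
$2^k$ that connects $F$ to $y$, let $\ell$ be the last one meeting $D$. It
is not contained in $D$, since it contains $y$ or meets the next loop. But
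$D$ contains every soup loop of duration less than $2^j$ that it meets.
Hence $\ell\in\cH$ and $y\in\Gamma(\ell)$. The reverse inclusion in
\eqref{eq:decomposition} is clear.

Given $F$, the event $\{D=D_0\}$ is determined by the loops of duration less
than $2^j$ that meet $D_0$. Conditionally on this event, $\cH$ and the loops
avoiding $D_0$ are therefore independent Poisson processes with their
original intensities. The latter process is dominated by a full soup. With
$\Phi(A)=\E\phi(\Cl_k(A))$, the formula for the mean of a Poisson sum gives
\[
 \E\Bigl[\sum_{\ell\in\cH}\phi(\Gamma(\ell))\Bigm|F,D\Bigr]
 \le\alpha\sum_{i=j}^{k-1}\int_{\Lambda_i}
      \one_{\{\ell\cap D\ne\varnothing\}}\Phi(\ell)\,\mu(d\ell).
\]
Now Lemma~\ref{lem:band} for $\Phi$, together with $v_i\le v_j$, proves
\eqref{eq:children}. If $\phi$ is subadditive, apply it to the almost surely
finite union \eqref{eq:decomposition}. By \eqref{eq:halving} for $\Phi$, the
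term $i=j$ in \eqref{eq:children} is the largest, and \eqref{eq:key}
follows.
\end{proof}

\subsection{The diameter of an enlarged range}

\begin{proposition}\label{prop:diam}
There is $\alpha_1\in(0,1]$ such that, for $\alpha\le\alpha_1$ and $k\ge1$,
\begin{gather}
 \|\rho_k\|_6\le\|\diam\Cl_k(W_k)\|_6\le C2^{k/2},\label{eq:diam}\\
 \|\rho_{k+1}\|_6\le\|\rho_k\|_6+C(\alpha u_k)^{1/6}\,2^{k/3}.
 \label{eq:radius-step}
\end{gather}
In particular, $\Cl_k(F)$ is almost surely finite for every finite $F$.
\end{proposition}

\paragraph{Proof idea.}
We follow the distance by which an enlargement protrudes from the walk.
Adding one band of loops changes its $L^6$ norm very little, and doubling
the walk costs a factor $2^{1/6}$. Both fit within the factor $2^{1/2}$ that
diffusive scaling allows.

\begin{proof}
Put $r_k(F)=\sup\{\dist(y,F):y\in\Cl_k(F)\}$, so that $\rho_k=r_k(\{0\})$
and
\begin{equation}\label{eq:diam-reach}
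 \diam\Cl_k(F)\le\diam F+2r_k(F).
\end{equation}
Suppose that $\Cl_k(F)$ is almost surely finite, and apply
Lemma~\ref{lem:explore} to the scales $k<k+1$. Every $\Gamma(\ell)$ meets
$\Cl_k(F)$, so
$r_{k+1}(F)\le r_k(F)+\max_{\ell\in\cH}\diam\Gamma(\ell)$, where an empty
maximum is zero. Minkowski's inequality and \eqref{eq:children} with
$\phi=(T\wedge\diam)^6$ give, for every $T>0$,
\begin{equation}\label{eq:reach}
 \|T\wedge r_{k+1}(F)\|_6\le\|r_k(F)\|_6
 +\bigl(C_1\alpha2^{-k}\,\E v_k(\Cl_k(F))\bigr)^{1/6}\,
  \|T\wedge\diam\Cl_{k+1}(W_k)\|_6.
\end{equation}

We prove by induction that $\|r_k(W_k)\|_6\le2^{k/2}$. This holds for $k=1$
because $r_1=0$. Assume it for $k$. A set of diameter $d$ has at most
$(d+1)^4$ points, so \eqref{eq:walk-diam} and \eqref{eq:diam-reach} give
\[
 \E v_k(\Cl_k(W_k))
 \le2^{-k}\bigl(1+\|\diam\Cl_k(W_k)\|_6+\|\diam W_k\|_6\bigr)^4\le C2^k.
\]
Let $Y=\|T\wedge r_{k+1}(W_k)\|_6$, which is finite. Taking $F=W_k$ in
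\eqref{eq:reach}, and using \eqref{eq:walk-diam} and \eqref{eq:diam-reach}
once more, we find
\[
 Y\le2^{k/2}+C\alpha^{1/6}\,(2^{k/2}+Y),
\]
where $C$ does not depend on $k$ or $T$. Choose $\alpha_1\le1$ with
$C\alpha_1^{1/6}\le1/10$. Then $Y\le\frac{11}9\,2^{k/2}\le2^{1/3}2^{k/2}$,
and we may let $T\to\infty$. Since
$r_{k+1}(A\cup B)^6\le r_{k+1}(A)^6+r_{k+1}(B)^6$, splitting $W_{k+1}$ into
halves yields
\[
 \|r_{k+1}(W_{k+1})\|_6\le2^{1/6}\,\|r_{k+1}(W_k)\|_6\le2^{(k+1)/2}.
\]
This completes the induction, and \eqref{eq:diam} follows from
\eqref{eq:diam-reach}. For \eqref{eq:radius-step}, take $F=\{0\}$ in
\eqref{eq:reach}, bound the last factor by \eqref{eq:diam} at scale $k+1$,
and let $T\to\infty$.
\end{proof}

\section{Capacity of an enlarged random-walk range}\label{sec:bootstrap}

\subsection{Thickening by a power of the duration}

\begin{lemma}\label{lem:thicken}
For all $k\ge1$, we have $\E\,v_k(W_k+B_{2^{k/4}})\le C2^k/k$.
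\end{lemma}

\paragraph{Proof idea.}
Once two walks have come within distance $n^{1/4}$ of each other, their
expected number of intersections during the next $n$ steps is of order
$\log n$. A maximal inequality turns this into a bound on the probability of
coming so close.

\begin{proof}
Put $n=2^k$; we may assume that $n$ is large. Let $S'$ be an independent
copy of $S$ and set $Z_{s,t}=S_s-S'_t$. Let $E_x$ be the event that
$|x-Z_{s,t}|\le n^{1/4}$ for some $0\le s,t\le n$. The assertion is that
$\sum_x\Pp(E_x)\le Cn^2/\log n$. Define
\[
 J_x=\sum_{s,t=0}^{2n}\one_{\{Z_{s,t}=x\}},\qquad
 M_{s,t}=\E[J_x\mid S_0,\dots,S_s,\,S'_0,\dots,S'_t].
\]
The increment $Z_{s+a,t+b}-Z_{s,t}$ is independent of the conditioning and
has the law of $S_{a+b}$. If $s,t\le n$ and $|x-Z_{s,t}|\le n^{1/4}$, then
\[
 M_{s,t}\ge\sum_{a,b=0}^nq_{a+b}(x-Z_{s,t})
 \ge\sum_{\sqrt n\le m\le n}m\,q_m(x-Z_{s,t})\ge c\log n,
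\]
because \eqref{eq:heat-lower} applies to every second $m$ in the last sum.

The walks are independent, so for each $t$ the process $(M_{s,t})_s$ is a
martingale in the filtration generated by $S_0,\dots,S_s$ and the whole of
$S'$. Hence $\max_{t\le n}M_{s,t}$ is a nonnegative submartingale in $s$.
Two applications of Doob's inequality give Cairoli's bound
\[
 \E\max_{s,t\le n}M_{s,t}^2\le4\,\E\max_{t\le n}M_{n,t}^2\le16\,\E J_x^2.
\]
Thus $\Pp(E_x)\le C\,\E J_x^2/(\log n)^2$. It remains to note that, by
\eqref{eq:heat-upper},
\[
 \sum_x\E J_x^2=\sum_{s,t,s',t'=0}^{2n}q_{|s-s'|+|t-t'|}(0)
 \le Cn^2\sum_{a,b=0}^{2n}(a+b+1)^{-2}\le Cn^2\log n.\qedhere
\]
\end{proof}

\subsection{The quadratic recursion}

\begin{proposition}\label{prop:g}
There are constants $C_2$ and $\alpha_*\in(0,\alpha_1]$ such that, for
$\alpha\le\alpha_*$ and $k\ge1$,
\[
 g_k:=2^{-k}\,\E\,v_k(\Cl_k(W_k))\le\frac{2C_2}k.
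\]
\end{proposition}

\begin{proof}
Let $\alpha\le\alpha_1$ and put $j=\lceil k/8\rceil$.

\emph{Step 1: loops of duration less than $2^j$.}
Put $r=2^{k/4}$. The set $\Cl_j(W_k)$ is covered by $W_k+B_r$ and by those
clusters $\Cl_j(\{x\})$, $x\in W_k$, that leave $x+B_r$. By \eqref{eq:diam},
\[
 \E[\#\cC_j;\,\rho_j>r]\le C\,\E[\rho_j^4;\,\rho_j>r]
 \le Cr^{-2}\,2^{3j}\le C2^{-k/8}.
\]
Now $v_k$ is subadditive and at most twice the cardinality, and
$\#W_k\le2^{k+1}$. So Lemma~\ref{lem:thicken} gives a constant $C_2$ with
\begin{equation}\label{eq:short}
 2^{-k}\,\E\,v_k(\Cl_j(W_k))\le\frac Ck+C2^{-k/8}\le\frac{C_2}k,
 \qquad k\ge1.
\end{equation}

\emph{Step 2: induction on $k$.}
Let $\alpha\le\alpha_*:=\min\{\alpha_1,(512\,C_1C_2)^{-1}\}$. For $k=1$ we
have $j=1$, and \eqref{eq:short} gives the claim. For $k\ge2$ we have
$k/8\le j<k$, so the induction hypothesis gives
\[
 g_j\le\frac{16C_2}k,\qquad \varepsilon:=C_1\alpha k\,g_j\le\frac1{32}.
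\]
Let $X=2^{-j}\,\E\,v_k(\Cl_k(W_j))$, which is finite by \eqref{eq:v-order}
and \eqref{eq:diam}. We use \eqref{eq:key} twice, both times with
$\phi=v_k$. First take $F=W_j$ and divide by $2^j$. Since $v_k\le v_j$, this
gives
\[
 X\le g_j+\varepsilon X,\qquad\text{hence}\qquad X\le2g_j\le\frac{32C_2}k.
\]
Then take $F=W_k$ and divide by $2^k$. By \eqref{eq:halving} we have
$2^{-k}\,\E\,v_j(\Cl_j(W_k))\le g_j$, and so \eqref{eq:short} yields
\[
 g_k\le\frac{C_2}k+\varepsilon X\le\frac{2C_2}k.\qedhere
\]
\end{proof}

From now on we assume that $0\le\alpha\le\alpha_*$.

\section{The upper bound on the expected capacity}\label{sec:upper}

\begin{proposition}\label{prop:cap-upper}
There are constants $0<\lambda\le\gamma$ such that, for all $k\ge1$,
\begin{equation}\label{eq:growth}
 \E\capc(\cC_k)\le c_0\,(ek)^{\lambda\alpha},\qquad
 u_k\le2\,(ek)^{\lambda\alpha},
\end{equation}
and $A_\alpha(R)\le c_0L_R^{\gamma\alpha}$ for all $R\ge1$.
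\end{proposition}

\begin{proof}
Let $\phi$ be either $\capc$ or $v_{k+1}$. In both cases $\phi\le v_{k+1}$,
so $2^{-k}\,\E\phi(\Cl_{k+1}(W_k))\le2g_{k+1}\le4C_2/k$. Inequality
\eqref{eq:key}, with $F=\{0\}$ and the scales $k<k+1$, becomes
\[
 \E\phi(\cC_{k+1})\le\E\phi(\cC_k)+4C_1C_2\,\alpha\,\frac{u_k}k.
\]
Put $b_k=\max\{\E\capc(\cC_k)/c_0,\,u_k/2\}$ and $\lambda=8C_1C_2/c_0$. By
\eqref{eq:v-order}, we have $b_1=1$ and
$b_{k+1}\le(1+\lambda\alpha/k)\,b_k$. This proves \eqref{eq:growth}.

Now choose $k$ with $2^{k-1}\le R^4<2^k$. Then $K_R\subset\cC_k$ unless
$B_R$ contains a soup loop of duration at least $2^k$. By
\eqref{eq:heat-upper}, the expected number of such loops is at most
\[
 \alpha\,\#B_R\sum_{n\ge2^k}\frac{q_n(0)}n\le C\alpha R^44^{-k}
 \le C\alpha R^{-4}.
\]
Since $\capc(K_R)\le\#B_R\le CR^4$ and $k\le CL_R$, it follows that
\[
 A_\alpha(R)\le c_0(ek)^{\lambda\alpha}+C\alpha
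 \le c_0(ek)^{\lambda\alpha}e^{C\alpha/c_0}
 \le c_0(C'L_R)^{\lambda\alpha}
\]
for an absolute constant $C'$. As $L_R\ge\log3>1$, this constant is at most
a fixed power of $L_R$.
\end{proof}

\section{The one-arm probability and the lower bounds}\label{sec:arm}

\subsection{The upper bound on the one-arm probability}

\begin{proposition}\label{prop:arm-upper}
For all $R\ge1$, we have $p_\alpha(R)\le C\alpha R^{-2}L_R^{\gamma\alpha}$.
\end{proposition}

\begin{proof}
Choose $k$ with $2^{k-1}\le R^2<2^k$. If $\cC\not\subset B_R$, then either
$\rho_k>R$ or a loop of duration at least $2^k$ meets $\cC_k$. We have
$\rho_1=0$, so summing \eqref{eq:radius-step} and using \eqref{eq:growth}
gives $\E\rho_k^6\le C\alpha(ek)^{\lambda\alpha}4^k$. The loops of duration
at least $2^k$ are independent of $\cC_k$. By Lemma~\ref{lem:band} with
$\phi=1$, the expected number of them that meet $\cC_k$ is at most
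\[
 C_1\alpha\sum_{i\ge k}2^{-i}\,\E\,v_i(\cC_k)\le2C_1\alpha\,2^{-k}u_k.
\]
Markov's inequality now gives
$p_\alpha(R)\le C\alpha(ek)^{\lambda\alpha}(4^kR^{-6}+2^{-k})
\le C\alpha R^{-2}L_R^{\gamma\alpha}$.
\end{proof}

\subsection{Attaching a loop of large capacity}

Given $\kappa>0$, call a loop $\ell\in\Lambda_k$ \emph{thick} if
$\capc(\ell)\ge\kappa2^k/k$ and $\diam\ell\ge\kappa2^{k/2}$.

\begin{lemma}\label{lem:thick}
There are constants $\kappa,c_1\in(0,1)$ and $k_1\ge3$ such that, for every
$k\ge k_1$ and every finite set $D$,
\[
 \mu\{\ell\in\Lambda_k:\ell\text{ is thick and meets }D\}
 \ge c_12^{-k}\capc(D).
\]
\end{lemma}

\paragraph{Proof idea.}
We use one part of the loop to meet $D$, a second part to make the loop
thick, and the rest to return to the starting point.

\begin{proof}
Put $m=2^{k-2}$ and $W=S[0,m]$. Lemma~\ref{lem:walk} and
\eqref{eq:walk-diam} give
$\E[\#(D-W)\diam W]\le C\sqrt m\,\E\,\#(D-W)$. By Markov's inequality and
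\eqref{eq:last-visit}, there is an absolute constant $M\ge2$ with
\begin{equation}\label{eq:first-arc}
 \E\bigl[\#(D-W);\,|S_m|\le M\sqrt m\bigr]
 \ge\tfrac12\,\E\,\#(D-W)\ge\tfrac12\,m\capc(D).
\end{equation}

Let $I=\sum_{s,t=0}^mG(S_s,S_t)$. Applying \eqref{eq:energy} to the
normalized occupation measure of the walk gives $\capc(W)\ge m^2/I$. Since
$\E\,G(S_s,S_t)=\sum_{n\ge|s-t|}q_n(0)\le C/(|s-t|+1)$, we have
$\E I\le Cmk$, and hence $\Pp(\capc(W)<\kappa2^k/k)\le C\kappa$. Also
$\Pp(|S_m|<\kappa2^{k/2})\le C(\kappa+m^{-1/2})^4$ by \eqref{eq:heat-upper},
and $\Pp(|S_m|>M\sqrt m)\le1/4$ by Chebyshev's inequality. So for $\kappa$
small, $k_1$ large and $k\ge k_1$,
\begin{equation}\label{eq:second-arc}
 \Pp\bigl(\capc(W)\ge\kappa2^k/k,\ \
          \kappa2^{k/2}\le|S_m|\le M\sqrt m\bigr)\ge\tfrac12.
\end{equation}

Take an even $n\in[4m,8m)$, and use \eqref{eq:root} with $f$ the indicator
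of being thick. Restrict the expectation to paths with $|S_m|\le M\sqrt m$
whose next $m$ increments realize the event in \eqref{eq:second-arc}. Such
paths satisfy both thickness conditions and have $|S_{2m}|\le2M\sqrt m$. By
\eqref{eq:heat-lower}, if $k_1$ is large, they return to $0$ at time $n$ with
conditional probability at least $cm^{-2}$. By \eqref{eq:first-arc} and
\eqref{eq:second-arc}, duration $n$ thus contributes at least
$cm^{-2}\capc(D)$. There are $2m$ such durations.
\end{proof}

\subsection{The lower logarithmic correction}

\begin{proposition}\label{prop:lower}
There is $\beta>0$ such that, for all $R\ge1$,
\[
 A_\alpha(R)\ge cL_R^{\beta\alpha},\qquad
 p_\alpha(R)\ge c\alpha R^{-2}L_R^{\beta\alpha}.
\]
\end{proposition}

\begin{proof}
Put $a_k=\E[\capc(\cC_k)\wedge2^k]\ge c_0$ and $t_k=\kappa2^k/k$. Increase
$k_1$ so that $t_{k_1-1}\ge c_0$. For $k\ge k_1$, let $H_k$ be the event
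that a thick soup loop in $\Lambda_k$ meets $\cC_k$. The loops in
$\Lambda_k$ are independent of $\cC_k$, and $1-e^{-x}\ge x/2$ on $[0,1]$. So
Lemma~\ref{lem:thick} gives
\begin{equation}\label{eq:attach}
 \Pp(H_k)\ge\E\bigl[1-\exp\{-c_1\alpha2^{-k}\capc(\cC_k)\}\bigr]
 \ge\tfrac12\,c_1\alpha\,2^{-k}a_k.
\end{equation}
On $H_k$ we have $\capc(\cC_n)\ge t_k$ for every $n>k$. Moreover
$t_k-t_{k-1}\ge t_k/4$ for $k\ge3$. With $\beta=\kappa c_1/8$ we obtain, for
$n\ge k_1$,
\[
 a_n=\int_0^{2^n}\Pp(\capc(\cC_n)\ge t)\,dt
 \ge c_0+\sum_{k=k_1}^{n-1}(t_k-t_{k-1})\,\Pp(H_k)
 \ge c_0+\beta\alpha\sum_{k=k_1}^{n-1}\frac{a_k}k.
\]
Since $\beta\alpha\le1$, we have $1+\beta\alpha/k\ge(1+1/k)^{\beta\alpha}$.
Induction on $n$ therefore gives
\begin{equation}\label{eq:a-lower}
 a_n\ge c_0\prod_{k=k_1}^{n-1}\Bigl(1+\frac{\beta\alpha}k\Bigr)
 \ge c_0\,(n/k_1)^{\beta\alpha}\ge c\,n^{\beta\alpha},\qquad n\ge k_1.
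\end{equation}

For the one-arm bound, take the least $k\ge k_1$ with $\kappa2^{k/2}>2R$.
Then $2^k\le CR^2$ and $k\ge L_R$. A thick loop in $\Lambda_k$ does not fit
inside $B_R$, so $p_\alpha(R)\ge\Pp(H_k)$, and the bound follows from
\eqref{eq:attach} and \eqref{eq:a-lower}.

For the capacity bound we may assume that $R$ exceeds a large absolute
constant, because $A_\alpha(R)\ge c_0$. Choose $k$ with $2^k\le R<2^{k+1}$.
If $\rho_k\le R$, then $\cC_k\subset K_R$. Hence, by \eqref{eq:diam} and
\eqref{eq:a-lower},
\[
 A_\alpha(R)\ge a_k-2^k\,\Pp(\rho_k>R)\ge a_k-CR^{-2}
 \ge\tfrac12a_k\ge cL_R^{\beta\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

Propositions~\ref{prop:cap-upper}, \ref{prop:arm-upper} and~\ref{prop:lower}
establish \eqref{eq:main-cap} and \eqref{eq:main-arm} for all
$\alpha\le\alpha_*$. At these intensities $p_\alpha(R)\to0$, so $\cC$ is
almost surely finite and $\alpha_c\ge\alpha_*$. Set
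\[
 \alpha_0=\min\{\alpha_*/2,\,1/\gamma\}<\alpha_c.
\]
For $\alpha\le\alpha_0$ we have $\gamma\alpha\le1$, and Bernoulli's
inequality gives $L_R^{\gamma\alpha}\le1+\gamma\alpha(L_R-1)\le L_R$. This
implies \eqref{eq:main-square}. Finally, for fixed $\alpha\in(0,\alpha_0]$,
taking logarithms in \eqref{eq:main-arm} gives
\[
 \beta\alpha\le\liminf_{R\to\infty}\frac{\log(R^2p_\alpha(R))}{\log\log R}
 \le\limsup_{R\to\infty}\frac{\log(R^2p_\alpha(R))}{\log\log R}
 \le\gamma\alpha,
\]
which contains both asymptotic statements. This proves
Theorem~\ref{thm:main}.\qed

\medskip
The argument does not show that the last ratio converges. It also does not
reach all $\alpha<\alpha_c$, since the inductions in
Propositions~\ref{prop:diam} and~\ref{prop:g} both need $\alpha$ to be
small.

\section{AI usage}
This paper, including its proofs, was written by an AI system.

\end{document}
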